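\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}


\begin{document}

\title{Cluster structures distinguish smoothly isotopic Legendrian knots}
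\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Ma proved that a family of Legendrian double twist knots have equivalent cluster structures on their augmentation varieties, and conjectured that such structures depend only on the smooth knot type. We extend their theorem to knots obtained by attaching twisted bands to an arbitrary Legendrian link, and we determine the Maslov number of every orientable filling of their knots. We then disprove the conjecture. For each $k$ we construct $k+1$ smoothly isotopic, Maslov-$0$ fillable Legendrian knots whose augmentation varieties are smooth, irreducible and pairwise non-isomorphic. Among these varieties, $k$ are cluster varieties of different affine types in which the fillings induce exactly the cluster charts. The remaining one is, up to codimension two, a cluster variety of finite type.
\end{abstract}

\maketitle

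\section{Introduction}

\subsection*{Scientific Context}
An exact Lagrangian filling of a Legendrian link determines an algebraic torus in the augmentation variety of the link \cite{EHK,GR}, which we call the \emph{chart} of the filling. For many links these tori, or their sheaf-theoretic counterparts, are the charts of a cluster structure \cite{STWZ,GSW,CW,CGGLSS,CSHW}. That structure is built from contact-geometric data. On the other hand, the normalized point count of the $2$-graded augmentation variety $\Aug_2$ depends only on the smooth knot type and the Thurston--Bennequin number \cite{Ru,HR}. This raises the question of whether the cluster structure depends on the Legendrian representative at all.

Hughes and Ma \cite{HM} studied this question for Legendrian double twist knots $\La[w,c]$. Here $c\geq2$ is even and $w=(ZS)^{z^+}(SZ)^{z^-}(SS)^{m/2}$ is a word in two tangles that we recall in Section~\ref{sec:bands}. Their main theorem \cite[Theorem 1.1]{HM} says that the $m$-graded augmentation variety, which for these knots equals $\Aug_2$, is a cluster variety that does not depend on $w$. Each of its cluster charts is the chart of a filling with Maslov number $m$. This generalizes a computation of Casals and Weng for $m(7_2)$, and it led to the following conjecture, an analogue of Ng's conjecture on the characteristic algebra \cite[Conjecture 3.14]{Ng}.

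\begin{conjecture}[{\cite[Conjecture 1.8]{HM}}]\label{conj}
Assume that the orientable fillings of a Legendrian knot $\La$ induce a cluster structure on $\Aug_2(\La)$. Then for any other representative $\La'$ of the same smooth knot, $\Aug_2(\La')$ carries a quasi-equivalent cluster structure, and the seeds index the orientable fillings of each knot.
\end{conjecture}

It is understood that $\La'$ maximizes $\tb$. When $\Aug_2(\La)$ is reducible, the conjecture is meant to apply to one component at a time.

\subsection*{Main results}
Our first result removes the restriction to double twist knots. A \emph{twisted band} is a Legendrian band containing at least one $S$ or $Z$ tangle. It may be knotted, and linked with the rest of the diagram, in any way.

\begin{theorem}\label{thm:bands}
Let $\La_0$ be any oriented Legendrian link with $l$ components, and let $\La$ be a knot obtained from it by attaching $r$ twisted bands. The resulting cobordism induces an isomorphism
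\[
\Aug_2(\La_0)\times(\C^*)^{r-l+1}\cong\Aug_2(\La).
\]
It takes the chart of each filling of $\La_0$, multiplied by the torus, to the chart of a filling of $\La$.

In particular, suppose that $\Aug_2(\La_0)$ is a cluster variety all of whose cluster charts are induced by fillings. Then so is $\Aug_2(\La)$, and this cluster variety depends only on $\La_0$ and $r$.
\end{theorem}

The knots $\La[w,c]$ are the case in which $\La_0$ is the max-tb $(2,c)$ torus link and $r=1$. We also show that the Maslov number of a filling can be read off from any one of its augmentations (Proposition~\ref{prop:maslov}). This confirms the expectation in \cite[Remark 5.4]{HM}.

\begin{corollary}\label{cor:maslov}
Every orientable filling of $\La[(ZS)^{z^+}(SZ)^{z^-}(SS)^{m/2},c]$ has Maslov number exactly $m$.
\end{corollary}

\subsubsection*{Failure of smooth invariance}
Our main result is that Conjecture~\ref{conj} is false. It fails even for smooth irreducible varieties, and even when both knots satisfy its hypothesis. We write $\widetilde A_{p,q}$ for the cyclic graph with $p$ arrows pointing one way and $q$ the other.

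\begin{theorem}\label{thm:main}
Let $k\geq1$ and $n=4k+2$. There are smoothly isotopic Legendrian knots $\La_{p,q}$, indexed by $(p,q)=(n-4j,4j)$ for $0\leq j\leq k$, with the following properties.
\begin{enumerate}
\item Each $\La_{p,q}$ is fillable and has $\tb=n+3$ and $\rot=0$. All of its orientable fillings have Maslov number $0$. The variety $\Aug_2(\La_{p,q})$ is smooth and irreducible.
\item If $q>0$, then $\Aug_2(\La_{p,q})$ is a cluster variety of type $\widetilde A_{p,q}$. The charts of the orientable fillings of $\La_{p,q}$ are exactly the cluster charts.
\item $\Aug_2(\La_{n,0})$ is an open subset of a cluster variety of type $D_n$, with complement of codimension at least two. The orientable fillings of $\La_{n,0}$ induce only finitely many charts.
\item The rings of regular functions on these $k+1$ varieties are pairwise non-isomorphic, and remain so after adjoining Laurent variables. Hence no cluster structure on one of them is quasi-equivalent to a cluster structure on another.
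\end{enumerate}
\end{theorem}

For $k=2$, for instance, one smooth knot has representatives of types $\widetilde A_{6,4}$, $\widetilde A_{2,8}$ and $D_{10}$. Thus cluster theory distinguishes Legendrian representatives whose $2$-graded ruling polynomials agree. Combining the two theorems also answers a question from \cite[Remark 5.5]{HM}.

\begin{corollary}\label{cor:SZ}
For every $k$, some smooth knot has $k+1$ Maslov-$0$ fillable Legendrian representatives, no two of which are related by Legendrian isotopies and exchanges of $S$ and $Z$ tangles.
\end{corollary}

The examples come from a link $J_+\cup J_-$ that bounds a twisted annulus. Exchanging $S$ and $Z$ in its front preserves the smooth type but transfers Thurston--Bennequin number from one component to the other. Baader and Ishikawa \cite{BI} used this freedom for two-bridge links. We double both components and insert $p$ and $q$ crossings. The smooth type of the result depends only on $p+2\tb(J_+)$ and $q+2\tb(J_-)$. Its augmentation variety, however, is a space of rank-two local systems on an annulus with $p$ and $q$ marked points on the boundary circles. Such spaces are due to Fock and Goncharov \cite{FG}, and their relation to Legendrian satellites goes back to \cite{STWZ}. See \cite{CN,ABL} for other links of affine type. Theorem~\ref{thm:bands} then turns our links into knots.

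We do not decide whether two fillings with the same chart are Hamiltonian isotopic, and we do not consider ungraded augmentations.

\subsection*{Organization}
Section~\ref{sec:background} collects the background on augmentations and cluster varieties. In Section~\ref{sec:bands} we prove Theorem~\ref{thm:bands} and Corollary~\ref{cor:maslov}. We construct the knots $\La_{p,q}$ in Section~\ref{sec:cables} and compute their augmentation varieties in Section~\ref{sec:aug}. Section~\ref{sec:cluster} describes the cluster structures and fillings and proves Theorem~\ref{thm:main}.

\section{Legendrian invariants and cluster algebras}\label{sec:background}

\subsection{Augmentations and fillings}
All links are oriented, and all fillings are embedded, exact and orientable. Maslov potentials are even on strands oriented to the right. Each component carries one base point unless we say otherwise.

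The Chekanov--Eliashberg DGA $\SA(\La)$ is taken over $\C[t_i^{\pm1}]$, with non-commuting Reeb chords. For a commutative $\C$-algebra $R$, a $2$-graded augmentation is a DGA map $\SA(\La)\to R$ that vanishes on odd chords. Two augmentations are homotopic if $\epsilon_1-\epsilon_2=h\circ\partial$ for an odd $(\epsilon_1,\epsilon_2)$-derivation $h$. We regard $\Aug_2(\La)$ as the functor sending $R$ to the set of homotopy classes, and we say that it is a variety if it is represented by one. Its $\C$-points form the augmentation variety of \cite{HM}. Legendrian isotopies induce isomorphisms of $\Aug_2$. Moving a base point rescales chords, so each additional base point multiplies $\Aug_2$ by $\C^*$.

A filling $L$, with a spin structure, induces a morphism to $\Aug_2(\La)$ from the torus of rank-one local systems on $L$ that are trivialized at the base points. Its image is the chart $U_L$. This construction is compatible with concatenation of cobordisms and is invariant under Hamiltonian isotopy \cite{EHK,CN}. If $\La$ is a knot, then $b_1(L)=\tb(\La)+1$ and $\rot(\La)=0$ \cite{Ch}.

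\begin{theorem}[{\cite[Proposition 1.2]{GR}}]\label{thm:GR}
If $L$ is a filling of a knot $\La$, then distinct local systems on $L$ induce distinct points of $\Aug_2(\La)$.
\end{theorem}

The result in \cite{GR} concerns $m$-graded homotopies, where $m$ is the Maslov number of $L$. It implies the version above. Indeed, given a $2$-graded homotopy between $m$-graded augmentations, its component of degree $1$ modulo $m$ is an $m$-graded homotopy.

\subsection{Pinch moves}
A \emph{pinch move} replaces two adjacent, oppositely oriented strands in a front of $\La_+$ by a right cusp facing a left cusp. There is a saddle cobordism from the resulting link $\La_-$ to $\La_+$.

In Ng's resolution \cite{Ng} it is described as follows. A Reidemeister~II move between the two strands creates an odd chord $e_0$ and, to its right, an even contractible chord $c_0$. Resolving $c_0$ gives the resolution of $\La_-$, with two new base points $s$ and $-s^{-1}$. If $c_0$ is short enough, the induced DGA map satisfies
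\begin{equation}\label{eq:pinch}
\Phi(c_0)=\pm s,\qquad \Phi(b)=\pm b+f_b\quad(b\neq c_0),
\end{equation}
where $f_b$ involves only base points and chords shorter than $b$. This is because the cobordism is close to a product, so every rigid disk other than the trivial strips and one small disk at $c_0$ decreases length. See \cite[Section 6.5]{EHK} and \cite[Theorem 1.1 and its proof]{DR}, and see \cite[Section 4.2]{CN} for signs and base points. The following consequence is the principle behind the cluster localizations of \cite{GSW,CSHW,HM}.

\begin{lemma}\label{lem:pinch}
A pinch move induces an isomorphism from $\Aug_2(\La_-)\times(\C^*)^d$ onto the locus in $\Aug_2(\La_+)$ where $c_0$ is a unit. Here $d=0$ if $\La_-$ has one more component than $\La_+$, and $d=2$ if it has one fewer. For a filling $L$ of $\La_-$, the isomorphism takes $U_L\times(\C^*)^d$ to the chart of the concatenated filling.
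\end{lemma}

\begin{proof}
Since $c_0$ is arbitrarily short, $\partial c_0=0$, so homotopic augmentations agree on $c_0$. Homotopies vanish on $c_0$ because it is even. On the locus where $c_0$ is a unit, augmentations and homotopies therefore factor through the algebra in which $c_0$ is made central and invertible. By \eqref{eq:pinch} and induction on length, $\Phi$ identifies this algebra with $\SA(\La_-)$, taken with its new base points.

Now collect the base points on each component. If the pinch splits a component with base point $t$, we get $ts$ and $-s^{-1}$, or a similar pair, and this is a change of coordinates on a torus. If it joins two components, the three parameters $t,t',s$ enter only through $tt'$. This gives the values of $d$. The last statement is compatibility with concatenation.
\end{proof}

\subsection{Cluster varieties}
Our cluster algebras are of geometric type over $\C$, with frozen variables inverted. A cluster variety is the spectrum of such an algebra. A cluster chart is the open torus on which the variables of one seed are nonzero.

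Cluster variables are irreducible and pairwise non-associate, and the units are the scalar multiples of frozen monomials \cite{GLS}. If the mutable quiver comes from a triangulated marked surface, then cluster variables and seeds correspond to tagged arcs and tagged triangulations \cite{FST,FT}.

A variety can carry inequivalent cluster structures \cite{Zh}. To tell our varieties apart, we therefore need to recover the cluster charts from the variety alone. The next lemma does so by combining standard tools, and we include a proof for completeness.

\begin{lemma}\label{lem:tori}
Let $A$ be a finitely generated factorial cluster algebra. Assume that its extended exchange matrix has full rank and that its mutable quiver comes from a marked surface with nonempty boundary. Then every open subset $T\cong(\C^*)^d$ of $\Spec A$ is a cluster chart.
\end{lemma}

\begin{proof}
Let $U_0$ be the initial chart and $\Omega$ its invariant volume form. Up to sign, $\Omega$ is the invariant volume form of every cluster chart. Distinct cluster variables are coprime, so $U_0$ and its neighbors cover $\Spec A$ up to codimension two. Hence $\Omega$ is regular on $T$. As a wedge product of logarithmic differentials, $\Omega$ has at most a simple pole along any divisor on any normal birational model. Applying this to the toric divisors of $T$ shows that $\Omega$ is a constant multiple of the invariant form of $T$.

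Up to scale, the rational monomial valuations of a torus are exactly the divisorial valuations along which its invariant form has a pole \cite[Section 1]{GHK}. So $T$ and all the cluster charts have the same set $\mathcal V$ of monomial valuations. Each of these tori identifies $\mathcal V$ with $\Q^d$. The identifications differ by piecewise linear homeomorphisms, because $\nu\mapsto\nu(f)$ is piecewise linear for every rational function $f$.

Use the coordinates on $\mathcal V$ given by $U_0$. Let $\sigma_0$ be the open cone on which all the initial exchange ratios $\hat y_i$ have positive valuation. It is nonempty by the full rank hypothesis. A cluster monomial $z$, with arbitrary integer exponents on the frozen variables, has the form $x^{g(z)}F(\hat y)$, where $F$ is a polynomial with constant term $1$ \cite{FZ,DWZ}. Thus $\nu(z)=\langle\nu,g(z)\rangle$ on $\sigma_0$. The vectors $g(z)$ coming from one seed span a full-dimensional cone, and the union of these cones is dense \cite{Yu}.

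Since $A$ is factorial and $T$ is affine, $T$ is a principal open set. So $T$ has coordinates $y_1,\dots,y_d\in A$, and it is the locus where their product is nonzero. Choose an open cone $\sigma\subset\sigma_0$ on which each function $\nu\mapsto\nu(y_i)$ is linear. These $d$ linear functions are independent, so the interior of the cone they span meets the interior of the cone of some seed. Let $U$ be the chart of that seed. We obtain a monomial $y^\alpha$ with all $\alpha_i>0$, and a cluster monomial $z$ of $U$ with all mutable exponents positive, such that
\[
\nu(y^\alpha)=\nu(z)\quad\text{for all }\nu\in\sigma.
\]
As $\sigma$ is open, $y^\alpha$ occurs in the Laurent expansion of $z$ on $T$, and $z$ occurs in the Laurent expansion of $y^\alpha$ on $U$. Therefore $\nu(z)\leq\nu(y^\alpha)\leq\nu(z)$ for \emph{every} $\nu\in\mathcal V$. So the Newton polytope of $z$ on $T$ is a point, and $z$ is a scalar multiple of $y^\alpha$. Hence $T=\{y^\alpha\neq0\}=\{z\neq0\}=U$.
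\end{proof}

\section{Twisted bands}\label{sec:bands}

\subsection{Augmentations of band sums}
We read fronts from left to right and number strands from the top. The tangle $Z$ on two strands has three steps: a left cusp appears below them, the second and third strands cross, and the top two strands end in a right cusp. The tangle $S$ is the reflection of $Z$ in a horizontal line; compare \cite{ENV}.

In both tangles the two strands change places. The two cusps form a zigzag, which lies on the strand entering at the top in $Z$, and on the strand entering at the bottom in $S$. Smoothly, $S$ and $Z$ are the same half twist. If the entering strands have potentials $(\mu+1,\mu)$, then the crossing has degree $0$. Both potentials are lowered by one on passing through $Z$, and raised by one on passing through $S$.

\begin{definition}
A link $\La_+$ is obtained from $\La_-$ by attaching a \emph{twisted band} if, after Legendrian isotopies, their oriented fronts differ only in one disk, where $\La_-$ has a right cusp facing a left cusp and $\La_+$ has a nonempty word in $S$ and $Z$.
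\end{definition}

We will use the following fact about Ng's resolution \cite{Ng}. Apart from the loops at right cusps, a disk in the differential extends to the left of its positive corner, and it never wraps around a left cusp from the outside. This remains true after the Reidemeister~II move that precedes a pinch, because the only disk with a corner in the left quadrant of $c_0$ is the new bigon.

\begin{proof}[Proof of Theorem~\ref{thm:bands}]
Consider one twisted band, with the base points placed away from it. Pinch immediately to the right of the last letter. The word now ends in a right cusp, and its letters can be removed one at a time by Reidemeister~I moves. So the result of the pinch is $\La_-$.

Let $b$ be the crossing of the last letter and $e$ its right cusp. A disk extending leftwards from $e$ or from $e_0$ must turn at $b$, since otherwise it meets the left cusp of that letter from the outside. In the case of $e_0$, the disk then closes up at that left cusp. Including the loop at $e$ and the bigon at $e_0$, we get
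\begin{equation}\label{eq:unit}
\partial e=\pm1\pm fb,\qquad \partial e_0=\pm c_0\pm b
\end{equation}
for some $f\in\SA(\La_+)$, up to the order of the factors. Hence every augmentation sends $b$, and therefore $c_0$, to a unit. By Lemma~\ref{lem:pinch}, the pinch identifies $\Aug_2(\La_-)\times(\C^*)^d$ with all of $\Aug_2(\La_+)$, compatibly with charts.

Apply this to the $r$ bands in turn. Since $\La$ is connected, exactly $(r-l+1)/2$ of the attachments increase the number of components. Each of these contributes $(\C^*)^2$, and the others contribute nothing. For the last assertion, treat the coordinates of the torus as additional frozen variables.
\end{proof}

The next lemma lets us attach twisted bands to several links at once.

\begin{lemma}\label{lem:realize}
Let $\La^1,\dots,\La^N$ be smoothly isotopic disconnected Legendrian links, each with a $\Z$-valued Maslov potential. One can attach to each a twisted band joining two components, so that the results are smoothly isotopic and each potential extends over the saddle cobordism.
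\end{lemma}

\begin{proof}
Choose a smooth band, compatible with the orientations, that joins two components of $\La^1$. Transport it to each $\La^i$. Approximate its core by a Legendrian arc, and push a finger of $\La^i$ along this arc until a right cusp faces a left cusp.

Inserting a word of length $\ell$ between these cusps attaches a band with the chosen core. This band differs from the chosen one by $\ell+\ell_i$ half twists, where $\ell_i$ depends only on the approximation. The orientations match when $\ell+\ell_i$ is even. For each $i$, choose $\ell$ so that $\ell+\ell_i$ equals one fixed large even number. The resulting links are then smoothly isotopic.

Let $\mu$ and $\mu'$ be the potentials of the lower strands at the right cusp and at the left cusp. The orientations force $\ell\equiv\mu'-\mu\pmod2$. Since $\ell$ is large, we can choose the letters so that $\#S-\#Z=\mu'-\mu$. The potential then extends over the band and $|c_0|=0$. By \cite[Proposition 2.5]{HM}, it extends over the cobordism.
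\end{proof}

\subsection{Maslov numbers}
If $\La$ is a knot with $\rot(\La)=0$, then $\SA(\La)$ is $\Z$-graded. Since $\partial$ is homogeneous, the formula $(\zeta\cdot\epsilon)(a)=\zeta^{|a|}\epsilon(a)$ defines an action of $\C^*$ on $\Aug_2(\La)$.

\begin{proposition}\label{prop:maslov}
Let $L$ be a filling of a knot $\La$ with Maslov number $m$. Every point of $U_L$ has stabilizer $\{\zeta\in\C^*:\zeta^m=1\}$. Consequently, if $\Aug_2(\La)$ is an irreducible variety of dimension $\tb(\La)+1$, then all fillings of $\La$ have the same Maslov number.
\end{proposition}

\begin{proof}
Let $\mu\in H^1(L;\Z)$ be the Maslov class, with a suitable choice of sign. By the dimension formula \cite[Section 3]{EHK}, a rigid disk with positive puncture $a$ and boundary class $\beta\in H_1(L)$ satisfies $\mu(\beta)=|a|$. So $\zeta$ sends the augmentation induced by a local system $\rho$ to the one induced by $\rho\cdot\zeta^\mu$. By Theorem~\ref{thm:GR}, these are homotopic if and only if $\zeta^\mu$ is trivial, that is, $\zeta^m=1$.

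Under the last hypothesis, Theorem~\ref{thm:GR} shows that every chart is constructible and dense. Any two charts therefore meet.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maslov}]
By \cite[Proposition 5.1]{HM}, $\Aug_2(\La[w,c])$ is a nonempty open subset of $\C^c$, and $c=\tb+1$. By \cite[Theorem 1.1]{HM}, some filling has Maslov number $m$. Now apply Proposition~\ref{prop:maslov}.
\end{proof}

\section{Legendrian cables of the boundary of an annulus}\label{sec:cables}

From now on $n=4k+2$ and $(p,q)=(n-4j,4j)$, with $0\leq j\leq k$.

\subsection{The companion link}
Consider the word
\[
w^{(j)}=(ZS)^{k-j}(SZ)^{j}ZZSS,
\]
of length $N=2k+4$. Let $J^{(j)}$ be the link whose front consists, from left to right, of:
\begin{itemize}
\item two left cusps, one above the other;
\item a crossing $b_0$ of the two middle strands;
\item the word $w^{(j)}$ on the bottom two strands, with crossings $b_1,\dots,b_N$ and right cusps $e_1,\dots,e_N$;
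\item a crossing $b_*$ of the two middle strands;
\item two right cusps, $e_+$ above $e_-$.
\end{itemize}
This link has two components $J_\pm$, with $e_\pm$ lying on $J_\pm$. We orient it so that all crossings are positive. Since $w^{(j)}$ has equally many letters $S$ and $Z$, there is a $\Z$-valued Maslov potential for which all crossings have degree $0$.

The links $J^{(j)}$ are smoothly isotopic as ordered oriented links, because $S$ and $Z$ are smoothly isotopic. Each has $N+2$ crossings and $N+2$ right cusps, so $\tb(J^{(j)})=0$.

The distribution of $\tb$ between the components does depend on $j$. Neither component crosses itself, and $J_+$ enters the word at the top. Thus $ZS$ puts two zigzags on $J_+$, and $SZ$ puts two on $J_-$. Each of $ZZ$ and $SS$ puts one on each component. It follows that
\begin{equation}\label{eq:tb}
\tb(J_+)=-3-2(k-j),\qquad \tb(J_-)=-3-2j.
\end{equation}

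Resolving every crossing horizontally breaks the front into a cyclic chain of $N+2$ eyes. Each eye has one right cusp and meets two crossings.

\begin{lemma}\label{lem:disks}
In Ng's resolution of $J^{(j)}$, the only disks in the differential are the eyes and the loops at the right cusps. Put base points $t_\pm$ on the loops at $e_\pm$. Then all the crossings are cycles and, up to signs and inverting $t_\pm$,
\[
\partial e_i=1+b_{i-1}b_i\ \text{ or }\ 1+b_ib_{i-1},\qquad
\partial e_+=t_++b_0b_*,\qquad \partial e_-=t_-+b_*b_N.
\]
\end{lemma}

\begin{proof}
Follow a disk leftwards from its positive corner. Call a vertical slice of the disk \emph{mixed} if it runs from one of the two strands above the word to a strand of the word.

A disk cannot wrap around a left cusp from the outside. So a disk with no mixed slice is forced to turn at each crossing that it meets, and is an eye. Any other disk acquires a mixed slice at $b_*$, and this slice cannot close up within the word. The disk may split at a right cusp, but the upper part is still mixed.

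The lower end of a mixed slice can pass through a letter $S$ only if it enters from the right on the lower strand. It then leaves on the upper strand. Hence no mixed slice passes through the final letters $SS$.
\end{proof}

\subsection{The cables and the knots}
Let $\Gamma_{p,q}$ be the Legendrian satellite of $J^{(j)}$ with the two-strand positive braids $\sigma^p$ on $J_+$ and $\sigma^q$ on $J_-$. That is, take the $2$-copy and insert $p$ and $q$ crossings in its front. Both copies of each strand inherit its orientation and Maslov potential. The link $\Gamma_{p,q}$ has four components, and
\[
\tb(\Gamma_{p,q})=4\tb(J^{(j)})+p+q=n.
\]

\begin{proposition}\label{prop:smooth}
The oriented links $\Gamma_{p,q}$ are smoothly isotopic to one another.
\end{proposition}

\begin{proof}
Smoothly, $\Gamma_{p,q}$ is obtained by replacing each of $J_\pm$ by two parallel curves. By \eqref{eq:tb}, the linking numbers of these two pairs are
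\[
\tb(J_+)+\tfrac p2=-2\qquad\text{and}\qquad \tb(J_-)+\tfrac q2=-3.
\]
Neither these numbers nor the smooth type of $J^{(j)}$ depends on $j$.
\end{proof}

Apply Lemma~\ref{lem:realize} three times to the links $\Gamma_{p,q}$. This produces smoothly isotopic knots $\La_{p,q}$ with $\tb=n+3$. By Theorem~\ref{thm:bands},
\begin{equation}\label{eq:knotlink}
\Aug_2(\La_{p,q})\cong\Aug_2(\Gamma_{p,q}),
\end{equation}
and this isomorphism takes charts of fillings of the link to charts of fillings of the knot.

\section{Augmentation varieties of the cables}\label{sec:aug}

\subsection{The DGA}
We realize $\sigma^p\subset J^1S^1$ by the $1$-jets of $\pm f$. Here $f$ is a small function with exactly $p$ critical points, which are alternately positive maxima and negative minima. We do the same for $\sigma^q$ when $q>0$. When $q=0$, we take $f$ to be positive with two critical points.

The Lagrangian projection of $\Gamma_{p,q}$ is then the blackboard double of that of $J^{(j)}$, with one further crossing for each critical point. On $J_+$ these are chords $a_1,\dots,a_p$ of degree $0$. On $J_-$ they are chords $a_1',\dots,a_q'$ of degree $0$ if $q>0$. If $q=0$, they are chords $\xi$ and $\eta$ of degrees $0$ and $-1$. We place these crossings and the four base points in the loops at $e_\pm$. Each chord of $J^{(j)}$ becomes a $2\times2$ matrix of chords, and we write $M_i$ and $M_*$ for the matrices of $b_i$ and $b_*$. Put
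\[
B(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad P_+=B(a_1)\cdots B(a_p)\,D.
\]
Here $D$ ranges over invertible diagonal matrices.

\begin{proposition}\label{prop:aug}
If $q>0$, then $\Aug_2(\Gamma_{p,q})$ is the affine variety
\begin{equation}\label{eq:aug}
\{(a,D,a',D',M):M\in\GL_2,\ P_+M=MP_-\},
\end{equation}
where $P_-=B(a_1')\cdots B(a_q')D'$ and $D'$ is invertible and diagonal. If $q=0$, then $\Aug_2(\Gamma_{p,0})$ is the quasi-affine variety of tuples $(a,D,u,\kappa)$, where $u$ is a nonzero eigenvector of $P_+$ and $\kappa\in\C^*$.
\end{proposition}

\begin{proof}
We use the standard count of disks in a satellite; see \cite[Section 4]{NRSSZ}, \cite{LR} and \cite[Section 5.1]{CN}. Each disk either lifts a disk of $J^{(j)}$, or is \emph{thin}, meaning that it lies between the two copies of an arc.

The lifted disks give the formulas of Lemma~\ref{lem:disks} with the chords replaced by matrices. The base points $t_\pm$ are replaced by the path matrices of the two patterns. After changing the signs of generators and numbering the copies suitably, these path matrices are $P_+$ and $P_-$. When $q=0$, the matrix $P_-$ is instead an arbitrary invertible upper triangular matrix, whose entries record $\xi$ and two base points.

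The equations from $e_1,\dots,e_N$ say that $M=M_0$ is invertible and that $M_i=\pm M_{i-1}^{-1}$. Since $N$ is even, $M_N=\pm M$. The equation from $e_+$ gives $M_*=\pm M^{-1}P_+$. The equation from $e_-$ then becomes $P_+M=MP_-$, once a sign is absorbed into $P_-$.

Suppose $q>0$. A thin disk ends at crossings of the braid, where its corner is positive, or on transverse strands, where it has one positive and one negative corner. It therefore has two positive corners and does not contribute. So all even generators are cycles, and homotopic augmentations are equal. This proves \eqref{eq:aug}.

Suppose $q=0$. The contributing thin disks are those with a negative corner at $\eta$. Let $Y$ be the strictly upper triangular matrix with entry $\eta$. As in the $2$-copy formula of \cite{NRSSZ}, these disks give
\[
\partial P_-=\pm(YP_--P_-Y).
\]
They also add a term $\pm YE$ or $\pm EY$ to the differential of a matrix $E$ of chords, for each end of $E$ on $J_-$. Since $\eta$ is odd, these terms do not change the equations for an augmentation. A homotopy $h$ acts through $h(\eta)$, by
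\[
(M,P_-)\longmapsto(MG,\;G^{-1}P_-G),
\]
where $G$ is an arbitrary unipotent upper triangular matrix. The orbit of $M$ is recorded by its first column $u$ and its determinant $\kappa$. Finally, $M^{-1}P_+M$ is upper triangular exactly when $u$ is an eigenvector of $P_+$.
\end{proof}

\begin{remark}
All these chords have degree $0$ or $\pm1$, and the three bands are attached at chords of degree $0$. The same computation therefore gives $\Aug_0(\La_{p,q})=\Aug_2(\La_{p,q})$, so Theorem~\ref{thm:main} also holds for the $0$-graded varieties.
\end{remark}

\subsection{Configurations of vectors}
Write $X=X_{p,q}$ for the variety of Proposition~\ref{prop:aug}, and write $[v,v']=\det(v,v')$.

For $q>0$, let $\widehat X$ be the space of matrices $g\in\GL_2$ together with sequences $(v_i)_{i\in\Z}$ and $(u_h)_{h\in\Z}$ in $\C^2$ such that
\[
v_{i+p}=gv_i,\qquad u_{h+q}=gu_h,\qquad [v_i,v_{i+1}]\neq0,\qquad[u_{h+1},u_h]\neq0.
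\]
This is an open subset of $\GL_2\times\C^{2n}$. For $q=0$, replace the sequence $(u_h)$ by a nonzero eigenvector $u$ of $g$ and a scalar $\kappa\in\C^*$. In both cases $\widehat X$ is smooth and irreducible. Call a point \emph{normalized} if
\[
[v_0,v_1]=\dots=[v_{p-2},v_{p-1}]=1
\quad\text{and, when }q>0,\quad
[u_1,u_0]=\dots=[u_{q-1},u_{q-2}].
\]

\begin{lemma}\label{lem:config}
The variety $X$ is the quotient of the normalized locus of $\widehat X$ by $\SL_2$. Moreover, $\widehat X$ is the product of $X$, $\SL_2$ and a torus. In particular, $X$ is smooth and irreducible of dimension $n+4$.
\end{lemma}

\begin{proof}
Given a point of $X$, put $g=P_+$. For $0\leq i<p$, let $v_i$ be the first column of $B(a_1)\cdots B(a_i)$. For $0\leq h<q$, let $u_h$ be the first column of $MB(a_1')\cdots B(a_h')$. Extend both sequences using $g$.

For $0<i<p$, the second column of $B(a_1)\cdots B(a_i)$ is $-v_{i-1}$, and similarly for the $u_h$. So we obtain a normalized point, with $[u_1,u_0]=-\det M$ if $q>0$. It also satisfies $v_0=(1,0)^T$ and $v_{-1}\in\C\,(0,1)^T$.

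Conversely, each $\SL_2$-orbit contains exactly one point with these last two properties. If that point is normalized, then $g$ and the $v_i$ successively determine $a_1,\dots,a_p$ and $D$. When $q>0$, the matrix $M$ is determined by its first column $u_0$, by the line $\C u_{-1}$ containing its second column, and by its determinant. The $u_h$ then determine $a'$ and $D'$.

Finally, any point of $\widehat X$ can be normalized in exactly one way by rescaling $v_1,\dots,v_{p-1}$ and $u_2,\dots,u_{q-1}$. This gives the product decomposition, and the dimension follows.
\end{proof}

\section{Cluster structures on $\Aug_2(\La_{p,q})$}\label{sec:cluster}

\subsection{Triangulations}
For $q>0$, consider an annulus with $p$ marked points on one boundary circle and $q$ on the other. Label the marked points on the two sides of its universal cover by the $v_i$ and the $u_h$, and order them as
\[
\dots<v_i<v_{i+1}<\dots<u_{h+1}<u_h<\cdots.
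\]
An arc is \emph{bridging} if it joins the two circles, and \emph{peripheral} otherwise. For $q=0$ we use a once-punctured $p$-gon instead, with $u$ at the puncture.

To an arc $\gamma$ we attach the function $x_\gamma$ on $X$ given by the determinant of the ordered endpoints of a lift. We also single out four units, which will be the frozen variables. Two of them are $\delta=\det g$ and $[v_{p-1},v_p]$. If $q>0$, the other two are $[u_1,u_0]$ and $[u_q,u_{q-1}]$. If $q=0$, they are $\kappa$ and the eigenvalue $\lambda$ of $u$. Changing the lift of $\gamma$ multiplies $x_\gamma$ by a frozen monomial.

\begin{proposition}\label{prop:cluster}
The ring $\SO(X)$ is a finitely generated factorial cluster algebra of full rank, with these four frozen variables. It has type $\widetilde A_{p,q}$ if $q>0$, and type $D_p$ if $q=0$.

If $q>0$, then $X=\Spec\SO(X)$, and the cluster variables are the $x_\gamma$ up to frozen monomials. If $q=0$, then $X$ is open in $\Spec\SO(X)$, with complement of codimension at least two.
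\end{proposition}

\begin{proof}
For $q>0$, let $\tau_0$ be the triangulation whose arcs have the functions
\[
[v_i,u_0]\quad(0\leq i<p),\qquad [v_p,u_h]\quad(0\leq h<q).
\]
For $q=0$, let $\tau_0$ consist of the arcs with functions $[v_i,u]$ for $0\leq i<p$.

\emph{Tori.} Let $\tau$ be any triangulation if $q>0$. If $q=0$, let it be $\tau_0$ or a flip of $\tau_0$. Let $U_\tau\subset X$ be the locus where $x_\gamma\neq0$ for all $\gamma\in\tau$. We claim that $U_\tau$ is a torus, with the $x_\gamma$ and the frozen variables as coordinates.

Nonzero values of these coordinates prescribe the determinant on every edge of the lifted triangulation. They therefore determine the vectors one triangle at a time, uniquely up to $\SL_2$. A shift by one period multiplies all the determinants by $\delta$; when $q=0$, we include $u\mapsto\lambda u$ in the shift. So the shift is realized by a unique matrix $g$, and $\det g=\delta$. This proves the claim.

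\emph{Exchange relations.} For vectors $\alpha<\beta<\alpha'<\beta'$ at the corners of a quadrilateral, we have
\[
[\alpha,\alpha'][\beta,\beta']=[\alpha,\beta][\alpha',\beta']+[\alpha,\beta'][\beta,\alpha'].
\]
Up to a frozen monomial, this is the exchange relation for the quiver of the triangulation. For $\tau_0$, that quiver is $\widetilde A_{p,q}$ if $q>0$. If $q=0$, it is an oriented $p$-cycle, which is mutation equivalent to $D_p$ \cite{FST}.

The exchange ratios are, up to sign, the cross-ratios of the four lines at the corners of the quadrilaterals. They can be prescribed arbitrarily: construct a periodic configuration of lines with the given cross-ratios, lift its monodromy to $\GL_2$, and choose normalized vectors. So the exchange ratios are multiplicatively independent, which means that the extended exchange matrix has full rank.

\emph{Codimension two.} By Lemma~\ref{lem:config}, we may work on $\widehat X$. For $\gamma\in\tau_0$, let $\gamma'$ be its flip. The equation $x_\gamma=0$ is a nonzero linear condition on one of the vectors, and we can choose this vector so that $x_{\gamma'}$ does not depend on it. Use $u_0$ for the arcs ending at $u_0$, use $v_0$ for the other arcs, and use $v_i$ when $q=0$.

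Hence the $x_\gamma$ for $\gamma\in\tau_0$ cut out distinct reduced irreducible divisors, and $x_{\gamma'}$ does not vanish identically on $\{x_\gamma=0\}$. It follows that $U_{\tau_0}$ and its $n$ neighbors cover $X$ up to codimension two.

Since $X$ is smooth, $\SO(X)$ is the intersection of the corresponding $n+1$ Laurent polynomial rings. The matrix has full rank and is mutation equivalent to an acyclic one. By \cite[Corollaries 1.9 and 1.19]{BFZ}, this intersection is the cluster algebra, and it is finitely generated. The $x_\gamma$ for $\gamma\in\tau_0$ are prime, and inverting them gives a Laurent polynomial ring. So $\SO(X)$ is factorial by Nagata's criterion.

If $q>0$, then $X$ is affine. Flips correspond to mutations, and the cross-ratios transform as exchange ratios do \cite{FG,FT}. So the tori $U_\tau$ are the cluster charts. If $q=0$, then $X$ is quasi-affine and hence open in $\Spec\SO(X)$. Its complement contains no divisor $\{f=0\}$, since otherwise $1/f$ would lie in $\SO(X)$.
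\end{proof}

\subsection{Exact Lagrangian fillings and cluster charts}
Let $T_n$ be the max-tb $(2,n)$ torus link. Its augmentation variety is the locus $\{K_n\neq0\}\subset\C^n$, where $K_n$ is a continuant and hence irreducible. This is a full rank cluster variety of type $A_{n-1}$ with one frozen variable. Each of its finitely many cluster charts is the chart of a filling obtained by pinching the $n$ crossings in some order \cite{EHK,Pan,Hu}; see also \cite[Section 6]{HM}.

\begin{proposition}\label{prop:fillings}
Each $\Gamma_{p,q}$ has a filling over which its Maslov potential extends. If $q>0$, then every cluster chart of $X$ is the chart of a filling of $\Gamma_{p,q}$.
\end{proposition}

\begin{proof}
\emph{A cobordism from $T_n$.} Pinching $J^{(j)}$ between two letters of $w^{(j)}$ breaks the cyclic chain of eyes. The result is the max-tb unknot. At the same place, $\Gamma_{p,q}$ has four parallel strands, with potentials $(\mu+1,\mu+1,\mu,\mu)$. Pinch the inner two strands, and then the outer two. This creates a nested pair of right cusps facing a nested pair of left cusps.

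By a Reidemeister~II move, a nested pair of cusps is the $2$-copy of a cusp with one extra crossing inserted. So the pinched link is the satellite of the max-tb unknot with pattern $\sigma^{n+2}$, which is $T_n$. Both pinched chords have degree $0$, as do the crossings of $T_n$. This proves the first statement.

\emph{Its image.} Assume now that $q>0$. Each of the two pinches joins two components. By Lemma~\ref{lem:pinch}, the cobordism identifies $\{K_n\neq0\}\times(\C^*)^4$ with an affine open subset $V\subset X$. By Lemma~\ref{lem:tori} in type $A_{n-1}$, the set $V$ contains only finitely many open tori. Each of them is the chart of a filling of $\Gamma_{p,q}$.

Modulo constants, the unit groups of $\SO(X)$ and $\SO(V)$ have ranks $4$ and $5$. Since $\SO(X)$ is factorial, $X\setminus V$ is a single prime divisor. This divisor misses an open torus, which is a cluster chart by Lemma~\ref{lem:tori}. So it is $\{x_\gamma=0\}$ for some arc $\gamma$, and the open tori in $V$ are the $U_\tau$ with $\gamma\in\tau$. A peripheral arc lies in infinitely many triangulations, so $\gamma$ is bridging.

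Thus there is one bridging arc $\gamma$ such that $U_\tau$ is the chart of a filling for every $\tau$ containing $\gamma$.

\emph{Legendrian loops.} Move the crossing $a_1$ once around $J_+$, so that it becomes the last crossing of $\sigma^p$. This is a Legendrian isotopy from $\Gamma_{p,q}$ to itself. In the Lagrangian projection it is a sequence of Reidemeister~III moves.

The effect of these moves is computed in the proof of \cite[Proposition 5.3]{CN}. They fix the crossings of the braids. Each time $a_1$ passes an end of a matrix of chords, they multiply that matrix on the corresponding side by the path matrix of $a_1$ or its inverse. The chord $b_0$ has exactly one end on $J_+$. So, up to the rescalings that come from moving base points, the loop permutes the $a_i$ cyclically and replaces $M$ by $B(a_1)^{-1}M$.

In terms of Lemma~\ref{lem:config}, the loop shifts the sequence of lines $\C v_i$ by one step and fixes the lines $\C u_h$. The corresponding loop on $J_-$ shifts the lines $\C u_h$ and fixes the lines $\C v_i$. These two automorphisms of $X$ act transitively on the divisors $\{[v_i,u_h]=0\}$, that is, on the bridging arcs.

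Concatenating with the trace of a loop takes charts of fillings to charts of fillings. Every triangulation of the annulus contains a bridging arc, so every $U_\tau$ is the chart of a filling.
\end{proof}

\subsection{Inequivalence of the cluster structures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The knots $\La_{p,q}$ were constructed in Section~\ref{sec:cables}. They are smoothly isotopic and have $\tb=n+3$. By \eqref{eq:knotlink} and Lemma~\ref{lem:config}, $\Aug_2(\La_{p,q})\cong X_{p,q}$ is smooth and irreducible of dimension $n+4=\tb+1$.

By Proposition~\ref{prop:fillings} and Lemma~\ref{lem:realize}, the knot $\La_{p,q}$ has a filling that carries a $\Z$-valued Maslov potential. So $\rot=0$, and this filling has Maslov number $0$. By Proposition~\ref{prop:maslov}, so does every other filling. This proves (1).

Let $L$ be any filling of $\La_{p,q}$. By Theorem~\ref{thm:GR}, it gives an injective morphism $(\C^*)^{n+4}\to X_{p,q}$ between smooth complex varieties of the same dimension. Such a morphism is an open embedding, by Zariski's main theorem. So $U_L$ is a cluster chart, by Proposition~\ref{prop:cluster} and Lemma~\ref{lem:tori}. Together with Proposition~\ref{prop:fillings} and Theorem~\ref{thm:bands}, this proves (2). It also proves (3), because type $D_n$ has finitely many seeds.

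For (4), let $A$ be $\SO(X_{p,q})$ with any number of Laurent variables adjoined. Regard these as frozen variables. By Lemma~\ref{lem:tori}, the open tori in $\Spec A$ are exactly its cluster charts. There are finitely many if $q=0$, and infinitely many if $q>0$.

Suppose $q>0$, and consider the prime divisors of $\Spec A$ that are disjoint from infinitely many open tori. They are the divisors $\{x_\gamma=0\}$ for which $\gamma$ lies in infinitely many triangulations. Cutting the annulus along a bridging arc leaves a polygon, while cutting along a peripheral arc leaves a polygon and an annulus. So these divisors correspond to the peripheral arcs, and their number is
\[
p(p-1)+q(q-1).
\]
This number is an invariant of the $\C$-algebra $A$. Since $p+q=n$ is fixed, it determines the set $\{p,q\}$. Since $4$ divides $q$ but not $p$, it determines $(p,q)$.

Finally, if the charts of a cluster structure cover a smooth variety up to codimension two, then the ring of regular functions is the upper cluster algebra. Quasi-equivalent structures have isomorphic upper cluster algebras, up to Laurent variables. This completes the proof of (4).
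\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SZ}]
Suppose that a knot with a $2$-graded augmentation contains a tangle $S$ or $Z$. By the first formula in \eqref{eq:unit}, the crossing of that tangle is even. So its strands are oppositely oriented, and it is a twisted band.

Exchanging $S$ and $Z$ gives another knot obtained by attaching one twisted band to the same link. By Theorem~\ref{thm:bands}, the two knots have isomorphic augmentation varieties. By Theorem~\ref{thm:main}(4), no sequence of such exchanges and Legendrian isotopies relates two of the knots $\La_{p,q}$.
\end{proof}

\end{document}
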